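\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\renewcommand{\H}{\mathbb{H}}
\newcommand{\boA}{\mathcal{A}}
\newcommand{\boC}{\mathcal{C}}
\newcommand{\boG}{\mathcal{G}}
\newcommand{\boK}{\mathcal{K}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{thm}{Theorem}

\begin{document}

\title{Smooth travelling pairs for the surface quasi-geostrophic equation: sharp range of speeds and connectedness of the core}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gravejat and Smets built smooth travelling vortex pairs for the inviscid surface quasi-geostrophic equation from convex profiles $f$ of at least quadratic growth, and left open whether each half of the pair has connected support. For every smooth non-decreasing profile which vanishes on the negative half-line and satisfies $\liminf_{u \to \infty} f(u)/u^3 = 0$, we prove that a pair of speed $c > 0$ exists if and only if $c < \frac{2 \ln 2}{\pi} \sup f$. We also prove that the core of every such pair, variational or not, is connected. The latter result extends to Steiner symmetric pairs of the generalized surface quasi-geostrophic and Euler equations.
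\end{abstract}

\section{Introduction}

This paper deals with the inviscid surface quasi-geostrophic equation
\begin{equation}
\label{eq:sqg}
\tag{SQG}
\begin{cases}
\partial_t \theta + \nabla^\perp \psi \cdot \nabla \theta = 0,\\
(- \Delta)^\frac{1}{2} \psi = \theta,
\end{cases}
\end{equation}
in the plane, with coordinates $x = (r, z)$ and $\nabla^\perp = (- \partial_z, \partial_r)$. Few global smooth solutions to this model, popularized by Constantin, Majda and Tabak~\cite{CMT}, are known, and travelling waves are among the simplest. The function $\theta = \Theta(r, z - c t)$ solves~\eqref{eq:sqg} when
\begin{equation}
\label{eq:wave}
\nabla^\perp (\Psi - c r) \cdot \nabla \Theta = 0, \qquad \Psi = (- \Delta)^{- \frac{1}{2}} \Theta = \frac{1}{2 \pi |x|} * \Theta.
\end{equation}
We call \emph{travelling pair} of speed $c > 0$ a non-zero solution $\Theta \in \boC_c^\infty(\R^2)$ to~\eqref{eq:wave} which is odd in $r$ and non-negative in the half-plane $\H := \{ r > 0 \}$. Its \emph{core} is the open set $\{ \Theta > 0 \}$. The usual way to produce pairs is to require that
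\begin{equation}
\label{eq:ansatz}
\Theta = f(\Psi - c r - k) \quad \text{in } \H,
\end{equation}
for a profile $f$ and a flux constant $k \geq 0$.

Gravejat and Smets~\cite{GS} solved~\eqref{eq:ansatz} for all $c, k > 0$ by minimization on a Nehari manifold. Their profiles are smooth and non-zero, vanish on $(- \infty, 0]$, and satisfy $f''' \geq 0$ and $f(u) \leq C u^\nu$ on $\R_+$ for some $\nu < 3$. They left open whether the support of their solution in $\H$ is connected. Godard-Cadillac~\cite{GC} carried the construction over to the generalized equation, in which $(- \Delta)^{1/2}$ becomes $(- \Delta)^s$. Cao, Qin, Zhan and Zou~\cite{CQZZ1} treated the profile $f(u) = u_+$ with $k = 0$. Other profiles, including bounded ones, have been handled in regimes close to a pair of point vortices~\cite{ADPMW, CQZZ2, CLQ}.

Our first aim is to decide for which prescribed data $(f, c, k)$ a pair exists. The assumptions on the profile are reduced to
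\begin{align}
\label{eq:H1}
\tag{$H_1$}
& f \in \boC^\infty(\R) \text{ is non-decreasing, and } f = 0 \text{ on } (- \infty, 0],\\
\label{eq:H2}
\tag{$H_2$}
& \liminf_{u \to + \infty} \frac{f(u)}{u^3} = 0.
\end{align}
Throughout the paper, we set
$$
c_* := \frac{2 \ln 2}{\pi}.
$$

\begin{thm}
\label{thm:exist}
Let $c > 0$ and $k \geq 0$, and let $f$ satisfy~\eqref{eq:H1} and~\eqref{eq:H2}. There exists a travelling pair of speed $c$ satisfying~\eqref{eq:ansatz} if and only if
\begin{equation}
\label{eq:threshold}
c < c_* \sup f.
\end{equation}
In particular, all positive speeds occur when $f$ is unbounded.
\end{thm}

The profiles of~\cite{GS} are unbounded and satisfy~\eqref{eq:H1} and~\eqref{eq:H2}. The zero in~\eqref{eq:H2} cannot be replaced by any positive number: by Proposition~\ref{prop:obstruction} below, the profile $f(u) = \eps u^3 e^{- 1/u} \one_{u > 0}$ admits no pair, whatever the values of $\eps > 0$, $c > 0$ and $k \geq 0$.

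Our second result answers the question of~\cite{GS}, for all solutions and with no growth condition. We say that a function on $\H$ is \emph{Steiner symmetric} if it is non-negative, even in $z$, and non-increasing in $|z|$.

\begin{thm}
\label{thm:core}
Let $c > 0$ and $k \geq 0$, and let $f$ satisfy~\eqref{eq:H1}. Up to a translation in $z$, any travelling pair of speed $c$ satisfying~\eqref{eq:ansatz} is Steiner symmetric in $\H$, and its core is of the form
$$
\big\{ (r, z) : a < r < b, \ |z| < \ell(r) \big\},
$$
with $0 \leq a < b$ and $\ell$ smooth and positive on $(a, b)$. Hence the core is simply connected, and $\H \cap \supp \Theta$ is connected. Moreover, $a = 0$ if and only if $k = 0$ and $f > 0$ on $(0, + \infty)$.
\end{thm}

The profile is only needed for the symmetry and for the description of the boundary. Connectedness itself is a consequence of the transport equation, and it holds in the whole generalized family, including the Euler equation $s = 1$.

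\begin{thm}
\label{thm:general}
Let $0 < s \leq 1$ and $c > 0$. Let $\Theta$ be a bounded, compactly supported function on $\R^2$, odd in $r$ and Steiner symmetric in $\H$. If $s \leq 1/2$, suppose in addition that $\Theta$ is Lipschitz. Assume that the $\boC^1$ function $\Psi = (- \Delta)^{- s} \Theta$ satisfies
\begin{equation}
\label{eq:weak}
\operatorname{div} \big( \Theta \, \nabla^\perp (\Psi - c r) \big) = 0
\end{equation}
in the sense of distributions. Then $\H \cap \supp \Theta$ is connected. If $\Theta$ is continuous, then $\{ \Theta > 0 \}$ is connected as well.
\end{thm}

The closest earlier result on connectedness is due to Qin, Sim and Woo~\cite[Lemma 2.4]{QSW}, for energy maximizers of the Euler equation with $k = 0$. They cut the core along a line parallel to the axis and bound the speed by means of the outer piece, with an estimate of the same type as the bound of Choi, Jeong and Sim~\cite[Proposition 3.5]{CJS} at the centre of a dipole. Their contradiction then relies on $k = 0$. The first half of our Lemma~\ref{lem:outer} is their argument, written for general $s$. The new ingredient is a weighted balance law for the inner piece (Lemma~\ref{lem:inner}), which removes any reference to $k$, to $f$, or to a variational principle. For classical constructions of Euler pairs, see~\cite{Norbury, Turkington, Burton}.

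The number $c_*$ was identified by Bai, Xue and Xue~\cite[Theorem 1.3]{BXX} as the best constant in the energy--impulse inequality of Lemma~\ref{lem:energy}, in their study of touching patches. Theorem~\ref{thm:exist} shows that it is the exact speed limit of smooth pairs, for each profile and each flux constant. Our construction combines a penalized energy in the variable $\theta$, as in~\cite{CLQ}, with the dilation argument of Berestycki and Lions~\cite{BL}. We do not address uniqueness or non-monotone profiles, and we have no existence criterion when~\eqref{eq:H2} fails.

\section{Strategy of the proof}

For $x = (r, z)$ and $x' = (r', z')$ in $\H$, let $A := |x - x'|$ and $B := |x - (- r', z')|$. On odd functions, the operator $(- \Delta)^{- 1/2}$ acts through the kernel
\begin{equation}
\label{eq:green}
G(x, x') := \frac{1}{2 \pi} \Big( \frac{1}{A} - \frac{1}{B} \Big) = \frac{2 r r'}{\pi A B (A + B)},
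\end{equation}
which is positive and strictly decreasing in $|z - z'|$. For $\theta \geq 0$ on $\H$, we define the stream function, the energy and the impulse by
$$
\boG \theta(x) := \int_\H G(x, x') \theta(x') \, dx', \qquad E(\theta) := \frac{1}{2} \int_\H \theta \, \boG \theta, \qquad P(\theta) := \int_\H r \theta.
$$
If $\theta$ is bounded with bounded support and $\Theta$ is its odd extension, then
\begin{equation}
\label{eq:fourier}
E(\theta) = \frac{1}{4} \int_{\R^2} \frac{|\widehat{\Theta}(\xi)|^2}{|\xi|} \, d\xi,
\end{equation}
for the unitary Fourier transform. By monotone convergence, $E^{1/2}$ is therefore subadditive on non-negative functions. Comparison with a disc also gives, for any measurable set $S \subset \H$,
\begin{equation}
\label{eq:disc}
\boG \one_S \leq \big( |S|/\pi \big)^\frac{1}{2}.
\end{equation}
The next lemma is contained in~\cite{BXX}. We include a short proof.

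\begin{lem}
\label{lem:energy}
If $0 \leq \theta \leq M$, then $E(\theta) \leq c_* M P(\theta)$. For $\theta = M \one_{(0, 1) \times (- L, L)}$, the ratio $E(\theta)/P(\theta)$ tends to $c_* M$ as $L \to + \infty$.
\end{lem}

Together with two virial identities, it yields the non-existence statements.

\begin{prop}
\label{prop:obstruction}
Any travelling pair of speed $c$ satisfies $c < c_* \| \Theta \|_{L^\infty}$. If it also satisfies~\eqref{eq:ansatz}, with $k \geq 0$ and $f$ as in~\eqref{eq:H1}, then the inequality $u f(u) \geq 4 F(u)$, where $F(u) := \int_0^u f$, cannot hold for all $u > 0$.
\end{prop}

Conversely, assume~\eqref{eq:threshold} and fix $T_0$ such that $c < c_* f(T_0)$. For $T \geq T_0$, we truncate the profile to $f_T(u) := f(\min \{ u, T \})$. For $0 \leq \tau \leq f(T)$, we set
$$
g(\tau) := \min \big\{ u \geq 0 : f(u) \geq \tau \big\}, \qquad j(\tau) := k \tau + \int_0^\tau g.
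$$
The function $j$ is convex, Lipschitz, and positive except at $0$, and its values do not depend on $T$. Let $J(\theta) := \int_\H j(\theta)$, and let $\boA_T$ be the convex set of measurable functions $\theta : \H \to [0, f(T)]$ for which $P(\theta)$ and $J(\theta)$ are finite. Under the dilation $\theta \mapsto \theta(\cdot/R)$, both $E$ and $P$ are multiplied by $R^3$, and $J$ by $R^2$. This suggests the scale-invariant problem
\begin{equation}
\label{eq:max}
\tag{$\mathcal{P}_T$}
\lambda_T := \sup \Big\{ \frac{E(\theta) - c P(\theta)}{J(\theta)^{3/2}} : \theta \in \boA_T \setminus \{ 0 \} \Big\}.
\end{equation}

\begin{prop}
\label{prop:max}
For $T \geq T_0$, we have $0 < \lambda_T < + \infty$, and~\eqref{eq:max} has a maximizer $\theta_T$ such that $J(\theta_T) = 4/(9 \lambda_T^2)$ and
$$
\theta_T = f_T(\boG \theta_T - c r - k) \quad \text{a.e. in } \H.
$$
\end{prop}

\begin{lem}
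\label{lem:reg}
Let $\phi$ be a locally Lipschitz function which vanishes on $(- \infty, 0]$. Let $\theta \geq 0$ be a bounded non-zero solution to $\theta = \phi(\boG \theta - c r - k)$ with $P(\theta) < + \infty$. Then $\theta$ has bounded support. If $\phi$ is smooth, the odd extension of $\theta$ is a travelling pair of speed $c$.
\end{lem}

The truncation is removed by the following estimate.

\begin{prop}
\label{prop:bound}
There exists $C > 0$ such that $\| \boG \theta_T \|_{L^\infty} \leq C f(T)^{1/3}$ for all $T \geq T_0$.
\end{prop}

Indeed,~\eqref{eq:H2} provides $T \geq T_0$ with $C f(T)^{1/3} \leq T$. For this value, $\theta_T = f(\boG \theta_T - c r - k)$, and Lemma~\ref{lem:reg} gives the required pair. Since the necessity of~\eqref{eq:threshold} follows from Proposition~\ref{prop:obstruction}, this proves Theorem~\ref{thm:exist}.

\medskip

We turn to the shape of the core. The method of moving planes, in the integral form of Chen, Li and Ou~\cite{CLO}, gives

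\begin{prop}
\label{prop:sym}
In the setting of Theorem~\ref{thm:core}, and after a translation in $z$, the function $\Theta$ is Steiner symmetric in $\H$, and $\partial_z \Psi < 0$ for $r > 0$ and $z > 0$.
\end{prop}

Now let $0 < s \leq 1$ and $m := 2 - s \in [1, 2)$. The gradient of the fundamental solution of $(- \Delta)^s$ is a positive multiple of $- x/|x|^{2 m}$. Dividing $\Psi$ and $c$ by this factor, we may take it equal to $1$. We call $\theta$ \emph{admissible} if it is Steiner symmetric on $\H$, bounded, with bounded support, and if, when $s \leq 1/2$, its extension by zero is Lipschitz on $\R^2$. The vertical velocity $\partial_r \Psi$ induced in $\H$ by the odd extension of $\theta$ is then
\begin{equation}
\label{eq:velocity}
v[\theta](x) := \int_\H \big( p(r + r', z - z') - p(r - r', z - z') \big) \theta(x') \, dx', \qquad p(\rho, t) := \frac{\rho}{(\rho^2 + t^2)^m}.
\end{equation}
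For $s \leq 1/2$, the singular part is a uniformly convergent principal value.

Suppose that the line $r = 1$ splits a wave into an inner piece $\theta_1$ and an outer piece $\theta_2$. The outer piece must move at the mean speed $c$. This forces it to drive the fluid faster than $c$ in the central part of the strip $0 < r < 1$.

\begin{lem}
\label{lem:outer}
Let $\theta_1$ and $\theta_2$ be admissible, supported in $\{ r \leq 1 \}$ and $\{ r \geq 1 \}$ respectively, with $\theta_2 \neq 0$. If $\int_\H \theta_2 (v[\theta_1] + v[\theta_2] - c) = 0$, then
$$
\int_{- h}^h \big( v[\theta_2](r, z) - c \big) \, dz > 0 \qquad \text{for all } 0 < r < 1 \text{ and } 0 < h \leq 5.
$$
\end{lem}

This is not yet a contradiction, since $\theta_1$ could have most of its mass in the region $|z| > 5$. We discard this region by means of the weight
$$
\chi(z) := \min \Big\{ 1, \frac{(5 - |z|)_+}{2} \Big\}.
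$$
The price is a singular commutator in the self-interaction of $\theta_1$. It turns out to be dominated by the interaction of $\theta_1$ with its mirror image.

\begin{lem}
\label{lem:inner}
If $\theta_1$ is admissible and supported in $\{ r \leq 1 \}$, then $\int_\H \chi(z) \, \theta_1 \, v[\theta_1] \geq 0$.
\end{lem}

Thus the $\chi$-weighted mean speed of $\theta_1$ is larger than $c$, which is incompatible with~\eqref{eq:weak}. Theorems~\ref{thm:general} and~\ref{thm:core} are derived in this way in the last two subsections.

\section{Details of the proofs}

\subsection{Proof of Lemma~\ref{lem:energy}}

By monotone convergence, we may assume that $\theta$ has bounded support. We bound $|\xi|$ from below by $|\xi_1|$ in~\eqref{eq:fourier} and apply the Plancherel identity in $z$. This gives
\begin{align*}
E(\theta) & \leq \frac{1}{\pi} \int_\R \int_0^\infty \Big( \int_0^\infty \theta(r, z) \sin(\xi_1 r) \, dr \Big)^2 \frac{d\xi_1}{\xi_1} \, dz\\
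& = \frac{1}{\pi} \int_\H \theta(r, z) \int_0^r \theta(r', z) \ln \frac{r + r'}{r - r'} \, dr' \, dr \, dz.
\end{align*}
The equality follows by monotone convergence, as $\eps \to 0$, from the formula
$$
\int_0^\infty e^{- \eps \xi_1} \sin(\xi_1 r) \sin(\xi_1 r') \, \frac{d\xi_1}{\xi_1} = \frac{1}{4} \ln \frac{\eps^2 + (r + r')^2}{\eps^2 + (r - r')^2}.
$$
Since $\int_0^r \ln \frac{r + r'}{r - r'} \, dr' = 2 r \ln 2$, the inequality is proved. For the rectangle, $P(\theta) = M L$, and by monotone convergence,
\begin{align*}
\frac{E(\theta)}{M^2 L} & = \int_0^1 \int_0^1 \int_\R \Big( 1 - \frac{|t|}{2 L} \Big)_+ G \big( (r, t), (r', 0) \big) \, dt \, dr \, dr'\\
& \longrightarrow \frac{1}{\pi} \int_0^1 \int_0^1 \ln \frac{r + r'}{|r - r'|} \, dr \, dr' = c_*.
\end{align*}
\qed

\subsection{Proof of Proposition~\ref{prop:obstruction}}

Multiplying~\eqref{eq:wave} by $r z$ and integrating by parts, we obtain
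$$
c P(\Theta) = \int_\H \Theta \big( r \partial_r \Psi - z \partial_z \Psi \big).
$$
The right-hand side is the derivative at $\mu = 1$ of the energy of $\Theta(r/\mu, \mu z)$. (A related stretching is used in~\cite{BXX}.) Computing this derivative from~\eqref{eq:fourier} and using Lemma~\ref{lem:energy}, we get
$$
c P(\Theta) = \frac{1}{4} \int_{\R^2} \frac{\xi_1^2 - \xi_2^2}{|\xi|^3} |\widehat{\Theta}|^2 \, d\xi < E(\Theta) \leq c_* \| \Theta \|_{L^\infty} P(\Theta),
$$
which is the first claim.

Assume next~\eqref{eq:ansatz}, and let $u := \Psi - c r - k$. The function $F(u)$ has bounded support in $\H$ and vanishes on the axis. Since $G$ is homogeneous of degree $- 1$, we have $\int_\H \Theta \, x \cdot \nabla \Psi = - E(\Theta)$. Therefore
$$
2 \int_\H F(u) = - \int_\H \Theta \, x \cdot \nabla u = E(\Theta) + c P(\Theta), \qquad \int_\H u f(u) = 2 E(\Theta) - c P(\Theta) - k \int_\H \Theta.
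$$
Hence $\int_\H (4 F(u) - u f(u)) = 3 c P(\Theta) + k \int_\H \Theta > 0$, which is the second claim. The profile $\eps u^3 e^{- 1/u}$ of the introduction satisfies $(u f)' \geq 4 f$, and so $u f \geq 4 F$. \qed

\subsection{Proof of Proposition~\ref{prop:max}}

Let $M := f(T)$. Since $c < c_* M$, the rectangles of Lemma~\ref{lem:energy} show that $\lambda_T > 0$. Set $\delta := c/(4 c_*) < f(T_0)$. By Lemma~\ref{lem:energy} and the subadditivity of $E^{1/2}$, any $\theta \in \boA_T$ satisfies
\begin{equation}
\label{eq:split}
E(\theta) \leq 2 E(\theta \one_{\theta \leq \delta}) + 2 E(\theta \one_{\theta > \delta}) \leq \frac{c}{2} P(\theta) + 2 E(\theta \one_{\theta > \delta}).
\end{equation}
We also have
\begin{equation}
\label{eq:cheb}
\big| \{ \theta > \eps \} \big| \leq \frac{J(\theta)}{j(\eps)} \qquad \text{for } 0 < \eps < M.
\end{equation}
Let $(\theta_n)$ be a maximizing sequence, dilated so that $J(\theta_n) = 1$. Steiner symmetrization in $z$ preserves $P$ and $J$. It does not decrease $E$, by the one-dimensional Riesz rearrangement inequality~\cite[Chapter 3]{LL}. We can thus take $\theta_n$ Steiner symmetric. By~\eqref{eq:disc},~\eqref{eq:split} and~\eqref{eq:cheb},
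$$
E(\theta_n) - c P(\theta_n) \leq M^2 j(\delta)^{- \frac{3}{2}} - \frac{c}{2} P(\theta_n).
$$
It follows that $\lambda_T$ is finite, and that $P(\theta_n) \leq P_0$ for some number $P_0$. Along a subsequence, $\theta_n$ converges weakly-$*$ in $L^\infty(\H)$ to a function $\theta$ with values in $[0, M]$. By convexity, $J(\theta) \leq 1$ and $P(\theta) \leq \liminf P(\theta_n)$.

We claim that $\limsup E(\theta_n) \leq E(\theta)$. Let $0 < \eps < M$, $R \geq 1$ and $Q_R := (0, R) \times (- R, R)$. Then
$$
\theta_n \leq \theta_n \one_{Q_R} + \theta_n \one_{\theta_n \leq \eps} + M \one_{S_n}, \qquad S_n := \{ \theta_n > \eps \} \setminus Q_R.
$$
Since $G \in L^1(Q_R \times Q_R)$, the energy of the first term tends to $E(\theta \one_{Q_R}) \leq E(\theta)$. That of the second is at most $c_* \eps P_0$. Concerning the third, we know that $|S_n| \leq 1/j(\eps)$ and $|S_n \cap \{ r \geq R \}| \leq P_0/(\eps R)$. By Steiner symmetry, the horizontal sections of $S_n$ at heights $|z| \geq R$ have length at most $1/(2 R j(\eps))$. Hence $S_n$ meets any disc of radius $R^{1/2}$ in a set of measure at most $C_\eps R^{- 1/2}$. We use~\eqref{eq:disc} inside the disc of this radius centred at $x$, and $G \leq R^{- 1/2}$ outside it. This gives $\boG \one_{S_n}(x) \leq C_\eps R^{- 1/4}$, and then $E(\one_{S_n}) \leq C_\eps R^{- 1/4}$. The claim follows by subadditivity of $E^{1/2}$, letting $n \to \infty$, then $R \to \infty$, then $\eps \to 0$.

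Consequently, $E(\theta) - c P(\theta) \geq \lambda_T > 0$ and $0 < J(\theta) \leq 1$, so that $\theta$ is a maximizer. We dilate it into a maximizer $\theta_T$ with $\frac{3}{2} \lambda_T J(\theta_T)^{1/2} = 1$. Note that
\begin{equation}
\label{eq:level}
E(\theta_T) - c P(\theta_T) = \lambda_T J(\theta_T)^\frac{3}{2} = \frac{2}{3} J(\theta_T).
\end{equation}
For $\eta \in \boA_T$ and $0 \leq \eps \leq 1$, the convexity of $J$ gives
$$
(E - c P) \big( (1 - \eps) \theta_T + \eps \eta \big) \leq \lambda_T \big( (1 - \eps) J(\theta_T) + \eps J(\eta) \big)^\frac{3}{2},
$$
with equality at $\eps = 0$. Differentiating at this point, and setting $w := \boG \theta_T - c r$, we find
\begin{equation}
\label{eq:varineq}
\int_\H \big( w \eta - j(\eta) \big) \leq \int_\H \big( w \theta_T - j(\theta_T) \big).
\end{equation}
Since $f(g(\tau)) = \tau$, we have $g(\tau) < w - k$ when $0 < \tau < f_T(w - k)$, and $g(\tau) > w - k$ when $f_T(w - k) < \tau \leq M$. Thus $f_T(w - k)$ is the unique maximum point of $\tau \mapsto w \tau - j(\tau)$ on $[0, M]$. Taking in~\eqref{eq:varineq} the function $\eta$ equal to $f_T(w - k)$ in $Q_R$, and to $\theta_T$ elsewhere, we conclude that $\theta_T = f_T(w - k)$ a.e. in $Q_R$, for all $R$. \qed

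\subsection{Proof of Lemma~\ref{lem:reg}}

Since $\max \{ A, r, r' \} \leq B$, formula~\eqref{eq:green} gives
$$
G \leq \frac{r r'}{A B^2} \leq \min \Big\{ \frac{r'}{A^2}, \frac{r^{1/2}}{A^{3/2}}, \frac{r r'}{A^3} \Big\},
$$
in addition to $G \leq 1/(2 \pi A)$. Splitting the integral at $A = 1$, we see that $\boG \theta$ is bounded, and that $\boG \theta \leq C (r^{1/2} + r)$. As $\phi$ is locally Lipschitz and $\theta$ is bounded, it follows that $\theta \leq C r^{1/2}$. In particular, $r' \theta(x') \leq C B^{3/2}$, so that for any $\eps > 0$,
$$
\frac{\boG \theta(x)}{r} \leq C \int_{A < \eps} \frac{dx'}{A^{3/2}} + \int_{A \geq \eps} \frac{r' \theta(x')}{A^3} \, dx'.
$$
The first term is $O(\eps^{1/2})$. The second tends to $0$ as $|x| \to \infty$, by dominated convergence. Hence $\boG \theta < c r$ for $|x|$ large, and the support of $\theta$ is bounded.

Let $\phi$ be smooth, let $\Theta$ be the odd extension of $\theta$, and let $\Psi := (- \Delta)^{- 1/2} \Theta$. Then $\Psi$ is odd in $r$, and locally $\boC^{0, 1/2}$. Suppose that it is locally $\boC^{n, 1/2}$. So is $\phi(\Psi - c r - k)$, and all the derivatives of this function up to order $n$ vanish on the axis, because $\phi$ vanishes to infinite order at $- k$. Therefore $\Theta \in \boC_c^{n, 1/2}(\R^2)$. The components of $\nabla \Psi$ are Riesz transforms of $\Theta$, so they are also $\boC^{n, 1/2}$. By induction, $\Theta$ is smooth. Finally,~\eqref{eq:wave} holds in $\H$ by the chain rule, and in $\R^2$ by symmetry and continuity. \qed

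\subsection{Proof of Proposition~\ref{prop:bound}}

We first bound the energy independently of $T$. Since $\lambda_T \geq \lambda_{T_0}$, we have $J(\theta_T) \leq J_0 := 4/(9 \lambda_{T_0}^2)$. Let $\zeta := \theta_T \one_{\theta_T > \delta}$, with $\delta$ as in~\eqref{eq:split}. By~\eqref{eq:cheb} and the monotonicity of $j(\tau)/\tau$,
$$
\big| \{ \zeta > 0 \} \big| \leq \frac{J_0}{j(\delta)} =: \pi R^2, \qquad \int_\H \zeta \leq \frac{\delta J_0}{j(\delta)} =: N.
$$
The numbers $R$ and $N$ do not depend on $T$. Let $\zeta^*$ be the radial decreasing rearrangement of $\zeta$, centred at $(2 R, 0)$. It belongs to $\boA_T$ and is supported in $\{ R \leq r \leq 3 R \}$, where $B \geq 2 R$. The Riesz rearrangement inequality in the plane gives
$$
E(\zeta) \leq \frac{1}{4 \pi} \int_\H \int_\H \frac{\zeta^*(x) \zeta^*(x')}{A} \, dx \, dx' \leq E(\zeta^*) + \frac{N^2}{8 \pi R}.
$$
Moreover, $J(\zeta^*) \leq J(\theta_T)$, so that by the definition of $\lambda_T$ and~\eqref{eq:level},
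$$
E(\zeta^*) \leq c P(\zeta^*) + \lambda_T J(\theta_T)^\frac{3}{2} \leq 3 c R N + \frac{2}{3} J_0.
$$
Thus $E(\zeta) \leq C_0$, with $C_0$ independent of $T$. Since $c P(\theta_T) \leq E(\theta_T)$ by~\eqref{eq:level}, inequality~\eqref{eq:split} yields $E(\theta_T) \leq 4 C_0$.

By Lemma~\ref{lem:reg}, the odd extension $\Theta$ of $\theta_T$ has compact support. Let $\Lambda := (- \Delta)^{1/2}$ and $\Psi := \Lambda^{- 1} \Theta$. For $\tau > 0$, we write
$$
\Psi = \int_0^\tau e^{- t \Lambda} \Theta \, dt + e^{- \tau \Lambda} \Psi.
$$
The Poisson semigroup is a contraction on $L^\infty$, so the first term is bounded by $\tau f(T)$. By the Cauchy--Schwarz inequality and~\eqref{eq:fourier}, the second is bounded by
$$
\frac{1}{2 \pi} \int_{\R^2} e^{- \tau |\xi|} \frac{|\widehat{\Theta}|}{|\xi|} \, d\xi \leq \Big( \frac{E(\theta_T)}{\pi \tau} \Big)^\frac{1}{2}.
$$
It remains to choose $\tau = f(T)^{- 2/3}$. \qed

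\subsection{Proof of Proposition~\ref{prop:sym}}

For $\mu \in \R$, let $\Sigma_\mu := \H \cap \{ z > \mu \}$ and $x^\mu := (r, 2 \mu - z)$. For $x \in \Sigma_\mu$, we have
\begin{equation}
\label{eq:planes}
w_\mu(x) := \Psi(x) - \Psi(x^\mu) = \int_{\Sigma_\mu} G_\mu(x, y) \big( \Theta(y) - \Theta(y^\mu) \big) \, dy,
\end{equation}
where $G_\mu(x, y) := G(x, y) - G(x^\mu, y)$ satisfies $0 < G_\mu \leq G$. Consider the set
$$
N_\mu := \big\{ x \in \Sigma_\mu : \Theta(x) > \Theta(x^\mu) \big\} \subset \supp \Theta,
$$
and let $L$ be the Lipschitz constant of $f$ on $(- \infty, \max \Psi]$. Since $f$ is non-decreasing, $0 < \Theta(x) - \Theta(x^\mu) \leq L w_\mu(x)$ on $N_\mu$. Inserting this into~\eqref{eq:planes}, using~\eqref{eq:disc}, and taking the supremum over $N_\mu$, we obtain that
\begin{equation}
\label{eq:alternative}
\text{either} \quad N_\mu = \emptyset, \quad \text{or} \quad |N_\mu| \geq \pi/L^2.
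\end{equation}
The set $N_\mu$ is empty for $\mu$ large, and non-empty for $- \mu$ large. After a translation, we may assume that $\sup \{ \mu : N_\mu \neq \emptyset \} = 0$. By continuity, $N_0 = \emptyset$. If $\Theta$ were not even in $z$, then~\eqref{eq:planes} would give $w_0 < 0$ in $\Sigma_0$. By dominated convergence, $|N_\mu|$ would tend to $0$ as $\mu \to 0$, and by~\eqref{eq:alternative}, $N_\mu$ would be empty for $|\mu|$ small. This is a contradiction. Hence $\Theta$ is even in $z$. It is non-increasing in $|z|$ on $\H$, because $N_\mu = \emptyset$ for $\mu \geq 0$. Finally,
$$
\partial_z \Psi(x) = \int_{\Sigma_0} G_0(x, y) \, \partial_z \Theta(y) \, dy < 0
$$
for $x \in \Sigma_0$. \qed

\subsection{Proof of Lemma~\ref{lem:outer}}

We start with three observations, which also serve for Lemma~\ref{lem:inner}.

First, by the layer cake formula, each vertical section of an admissible function is a superposition, with non-negative weights, of the functions $\one_{[- h, h]}$.

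Second, the mean value
$$
q(\rho, h) := \frac{1}{2 h} \int_{- h}^h p(\rho, t) \, dt = \frac{\rho^{2 - 2 m}}{h} \int_0^{h/\rho} \frac{d\tau}{(1 + \tau^2)^m}, \qquad \rho, h > 0,
$$
is decreasing in $h$. It is decreasing and convex in $\rho$, as follows from the identity
$$
- \partial_\rho q(\rho, h) = (2 m - 2) \frac{q(\rho, h)}{\rho} + \frac{1}{(\rho^2 + h^2)^m}.
$$
The convolution $\one_{[- h, h]} * \one_{[- h', h']}$ is again a superposition of characteristic functions of centred intervals. Therefore,
\begin{equation}
\label{eq:convex}
\rho \mapsto \int_{- h}^h \int_{- h'}^{h'} p(\rho, z - z') \, dz' \, dz \quad \text{is decreasing and convex on } (0, + \infty).
\end{equation}

Third, since $p$ is odd in $\rho$ and even in $t$, exchanging $x$ and $x'$ in~\eqref{eq:velocity} shows that, for any admissible $\theta$ and any bounded Lipschitz function $\omega = \omega(z)$,
\begin{equation}
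\label{eq:symm}
\int_\H \omega \, \theta \, v[\theta] = \frac{1}{2} \int_\H \int_\H \boK_\omega(x, x') \, \theta(x) \theta(x') \, dx \, dx',
\end{equation}
where
$$
\boK_\omega := \big( \omega(z) + \omega(z') \big) p(r + r', z - z') - \big( \omega(z) - \omega(z') \big) p(r - r', z - z').
$$
We have $\int_\R p(\rho, t) \, dt = C \rho^{2 - 2 m}$ for $\rho > 0$, with $2 m - 2 < 2$. Hence the double integral in~\eqref{eq:symm} converges absolutely, and so do those which describe the interaction of $\theta_1$ with $\theta_2$.

We now bound $c$ from above. For $0 < r' < 1 < r$, we have $0 < r - r' < r + r'$. The monotonicity in~\eqref{eq:convex} then gives $\int_\H \theta_2 \, v[\theta_1] \leq 0$. For $h \geq h'$ and any $r, r' > 0$, we also have
\begin{align*}
\frac{1}{4 h h'} \int_{- h}^h \int_{- h'}^{h'} p(r + r', z - z') \, dz' \, dz \leq q(r + r', h) & \leq \frac{q(2 r, h) + q(2 r', h)}{2}\\
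& \leq \frac{q(2 r, h) + q(2 r', h')}{2}.
\end{align*}
The two extreme members are symmetric under the exchange of $(r, h)$ and $(r', h')$, so the condition $h \geq h'$ may be dropped. By superposition and~\eqref{eq:symm} with $\omega = 1$, we get
$$
\int_\H \theta_2 \, v[\theta_2] \leq \Big( \int_\H \theta_2 \Big) \int_\H p(2 r', z') \, \theta_2(x') \, dx'.
$$
The assumption of the lemma therefore implies that
\begin{equation}
\label{eq:cbound}
c \leq \int_\H p(2 r', z') \, \theta_2(x') \, dx'.
\end{equation}

Next, let $0 < r < 1$. The kernel of $v[\theta_2](r, z)$ is $p(r' + r, z - z') + p(r' - r, z - z')$, with $r' \geq 1$. By the convexity in~\eqref{eq:convex},
$$
\frac{1}{2 h} \int_{- h}^h v[\theta_2](r, z) \, dz \geq \int_\H \Big( \frac{1}{h} \int_{- h}^h p(r', z - z') \, dz \Big) \theta_2(x') \, dx'.
$$
In view of~\eqref{eq:cbound}, it suffices to prove that the quantity in brackets is larger than $p(2 r', z')$ whenever $0 < h \leq 5 r'$. By homogeneity, we may take $r' = 1$. The inequality then reads
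$$
\frac{1}{2 h} \int_{- h}^h \frac{dz}{(1 + (z - z')^2)^m} > \frac{1}{(4 + z'^2)^m}, \qquad 0 < h \leq 5, \quad z' \in \R.
$$
By the Jensen inequality, it is enough to treat $m = 1$. We must then show that $\alpha > \beta$, where
$$
\alpha := \arctan(z' + h) - \arctan(z' - h) \in (0, \pi), \qquad \beta := \frac{2 h}{4 + z'^2} \leq \frac{h}{2} \leq \frac{5}{2}.
$$
On the one hand,
$$
\cot \alpha = \frac{1 + z'^2 - h^2}{2 h} = \frac{1}{\beta} - \frac{3 + h^2}{2 h} < \frac{1}{\beta} - \beta.
$$
On the other hand,
$$
\frac{1}{\beta} - \cot \beta = \sum_{n \geq 1} \frac{2 \beta}{n^2 \pi^2 - \beta^2} \leq \frac{\pi^2/3}{\pi^2 - 25/4} \, \beta < \beta.
$$
Hence $\cot \alpha < \cot \beta$, that is, $\alpha > \beta$. \qed

\subsection{Proof of Lemma~\ref{lem:inner}}

By~\eqref{eq:symm}, superposition, and the symmetry of $\boK_\chi$, it suffices to show that
\begin{equation}
\label{eq:goal}
\int_{- h}^h \int_{- h'}^{h'} \boK_\chi \, dz' \, dz \geq 0
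\end{equation}
for all distinct $r, r' \in (0, 1)$ and all $h \geq h' > 0$. Set $\rho := |r - r'|$, $\sigma := r + r'$ and $t := z - z'$. Note that $0 < \rho < \sigma$ and $\rho + \sigma < 2$. We split the domain of integration into the square $[- h', h']^2$ and the remaining set
$$
D := \big\{ (z, z') : |z'| \leq h' < |z| \leq h \big\}.
$$
The second term of $\boK_\chi$ is antisymmetric in $(z, z')$, so its integral over the square vanishes. Thus the square contributes
$$
I := \int_{- h'}^{h'} \int_{- h'}^{h'} \big( \chi(z) + \chi(z') \big) p(\sigma, t) \, dz' \, dz \geq 0.
$$

We claim that $\boK_\chi \geq 0$ when $|t| \geq \sqrt{3}$. It is enough to check that $p(\rho, t) \leq p(\sigma, t)$, that is,
$$
\Big( \frac{\sigma^2 + t^2}{\rho^2 + t^2} \Big)^m \leq \frac{\sigma}{\rho}.
$$
The left-hand side increases with $m$. For $m = 2$, the inequality is equivalent to $t^2 \geq \sqrt{\rho \sigma} \, (\rho + \sqrt{\rho \sigma} + \sigma)$, and this last quantity is less than $3$. The claim follows.

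Suppose that $h' \leq 5/4$. At the points of $D$ where $|t| < \sqrt{3}$, we have $|z| < 5/4 + \sqrt{3} < 3$, so that $\chi(z) = \chi(z') = 1$. Hence $\boK_\chi \geq 0$ on the whole of $D$, and~\eqref{eq:goal} holds.

Suppose now that $h' > 5/4$. We bound $I$ from below by keeping only the square $[- 5/4, 5/4]^2$, on which $\chi = 1$. By~\eqref{eq:convex}, we may then replace $\sigma$ by $2$, and we have $p(2, t) \geq 2 (4 + t^2)^{- 2}$. This smaller square has area $25/4$, and the mean of $t^2$ on it is $25/24$. The Jensen inequality gives
$$
I \geq 25 \Big( 4 + \frac{25}{24} \Big)^{- 2} = \Big( \frac{120}{121} \Big)^2 > \frac{\pi}{4}.
$$
On $D$, we use the bound $\boK_\chi \geq - \frac{1}{2} |t| \, p(\rho, t) \one_{|t| < \sqrt{3}}$, which holds because $\chi$ is $\frac{1}{2}$-Lipschitz. For fixed $t$, the set of $z'$ such that $(z' + t, z') \in D$ has length at most $|t|$. Therefore,
$$
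\iint_D \boK_\chi \, dz' \, dz \geq - \int_0^{\sqrt{3}} \frac{\rho \, t^2}{(\rho^2 + t^2)^m} \, dt.
$$
The last integral is a convex function of $m \in [1, 2]$. For $m = 1$, it is at most $\int_0^{\sqrt{3}} \frac{t}{2} \, dt = 3/4$. For $m = 2$, it is at most $\int_0^\infty \tau^2 (1 + \tau^2)^{- 2} \, d\tau = \pi/4$. It is thus smaller than $I$, and~\eqref{eq:goal} follows. \qed

\subsection{Proof of Theorem~\ref{thm:general}}

By Steiner symmetry, the set $\H \cap \supp \Theta$ is a union of vertical segments centred on the line $z = 0$. The same is true of $\{ \Theta > 0 \}$. Each of these sets is therefore connected as soon as its projection on this line is an interval.

If the theorem fails, there exists $a > 0$ such that $\Theta$ is non-zero on both sides of the line $r = a$ in $\H$, and such that one of the following holds: $\Theta$ vanishes in a strip around this line, or $\Theta$ is continuous and vanishes on this line. After a dilation, which only changes the value of $c$, we have $a = 1$. The functions
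$$
\theta_1 := \Theta \one_{0 < r < 1} \qquad \text{and} \qquad \theta_2 := \Theta \one_{r > 1}
$$
are then admissible and non-zero.

Let $\omega = \omega(z)$ be bounded and Lipschitz. We test~\eqref{eq:weak} against $\zeta_\eps(r) \int_0^z \omega$, where $\zeta_\eps$ is a mollification at scale $\eps$ of $\one_{(0, 1)}$ or of $\one_{(1, \infty)}$. The term containing $\zeta_\eps'$ disappears as $\eps \to 0$, because $\Theta \, \partial_z \Psi$ tends uniformly to $0$ at the lines $r = 0$ and $r = 1$. For the first line, this is due to the fact that $\Psi$ is $\boC^1$ and odd in $r$. We obtain
\begin{equation}
\label{eq:balance}
\int_\H \omega(z) \, \theta_i \, \big( v[\theta_1] + v[\theta_2] - c \big) = 0, \qquad i = 1, 2.
\end{equation}
The case $i = 2$, $\omega = 1$ is the assumption of Lemma~\ref{lem:outer}. The function $\chi \theta_1$ is non-zero, and its vertical sections are superpositions of the functions $\one_{[- h, h]}$ with $h \leq 5$. Lemma~\ref{lem:outer} thus gives
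$$
\int_\H \chi \, \theta_1 \big( v[\theta_2] - c \big) > 0.
$$
Adding the inequality of Lemma~\ref{lem:inner}, we contradict~\eqref{eq:balance} for $i = 1$ and $\omega = \chi$. \qed

\subsection{Proof of Theorem~\ref{thm:core}}

By Proposition~\ref{prop:sym}, Theorem~\ref{thm:general} applies with $s = 1/2$. The projection of the core on the line $z = 0$ is therefore a bounded open interval $(a, b)$. Setting $u_0 := \max \{ u : f(u) = 0 \} \geq 0$, we have
$$
\{ \Theta > 0 \} = \big\{ x \in \H : \Psi(x) - c r > k + u_0 \big\}.
$$
For $a < r < b$, the vertical section of this set is an interval $(- \ell(r), \ell(r))$, with $\Psi(r, \ell(r)) = c r + k + u_0$. Since $\partial_z \Psi < 0$ at this point, $\ell$ is smooth by the implicit function theorem.

If $k + u_0 > 0$, then $a > 0$, because $\Psi$ is continuous and vanishes on the axis. Assume finally that $k + u_0 = 0$ and $a > 0$. After a dilation, $a = 1$. By~\eqref{eq:balance}, Lemma~\ref{lem:outer} applies with $\theta_1 = 0$ and $\theta_2 = \Theta \one_\H$. It gives $\int_{- 1}^1 (\partial_r \Psi - c) \, dz > 0$ for $0 < r < 1$. Integrating in $r$ from the axis, we find that $\Psi - c r$ is positive at some point of the strip $0 < r < 1$. This point belongs to the core, which contradicts $a = 1$. \qed

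\end{document}
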